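\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{{L^2L^2}}

\begin{document}

\begin{frontmatter}

\title{Stability of a nonlinear wave equation on the torus\\ with arbitrarily localized damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a defocusing nonlinear wave equation on a flat two-dimensional torus, damped on an arbitrary non-empty open set. Rays may be trapped, and the linear decay is then too slow for the known nonlinear arguments. For analytic nonlinearities of polynomial growth without quadratic term, such as that of the cubic Klein--Gordon equation, we prove that every finite energy solution tends to zero in the energy space. Regular solutions of any size decay at least like $t^{-1/2}$, as in the linear case. The proof adapts an energy method devised for critical neutral delay equations. It also gives unique continuation from any open set for the undamped nonlinear equation.
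\end{abstract}

\begin{keyword}
damped nonlinear waves \sep energy method \sep trapped rays \sep unique continuation \sep polynomial decay
\MSC 35L71 \sep 35B40 \sep 35B60 \sep 93D20
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{SecIntro}

Let $\T=\R^2/\Gamma$ be a flat torus, and let $\Box=\partial_t^2-\Delta$. We study the real solutions of
\begin{equation}\label{Model}
\left\{
\begin{array}{l}
\Box u+\gamma(x)\,u_t+f(u)=0,\qquad t>0,\quad x\in\T,\\[4pt]
(u,u_t)(0)=U_0\in\HH=H^1(\T)\times L^2(\T).
\end{array}
\right.
\end{equation}
For some open disk $\omega$, however small, and some integer $p\geq3$, we assume
\begin{subequations}\label{Hyp}
\begin{align}
&\gamma\in L^\infty(\T),\qquad \gamma\geq0,\qquad \gamma\geq\gamma_0>0\ \text{ on }\omega,\label{HypG}\\
&f\text{ is real analytic on }\R,\qquad |f''(z)|\leq C\,(1+|z|)^{p-2}.\label{HypF}
\end{align}
\end{subequations}
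The stability results use two further conditions:
\begin{subequations}\label{Hyp2}
\begin{align}
&z\,f(z)\geq m_0\,z^2\quad\text{for some }m_0>0,\label{HypSign}\\
&f''(0)=0.\label{HypCubic}
\end{align}
\end{subequations}
The model case is $f(u)=m\,u+u^p$, with $m>0$ and $p$ odd. Under (\ref{Hyp}) and (\ref{HypSign}), problem (\ref{Model}) is globally well posed. With $F(z)=\int_0^zf$, its energy satisfies
\begin{equation}\label{Energy}
E(t)=\int_\T\Big(\frac{u_t^2+|\nabla u|^2}{2}+F(u)\Big)\,dx=E(0)-\int_0^t\!\!\int_\T\gamma\,u_t^2 .
\end{equation}

The stabilization problem asks whether $E(t)\to0$ for every solution. When every geodesic meets the damped region (the geometric control condition), the linear equation is exponentially stable \cite{RT}. Nonlinear results were first obtained under stronger geometric assumptions \cite{Zuazua,DLZ}, and then under geometric control alone for analytic nonlinearities \cite{JoLa13}; see also \cite{LaLo}.

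Without geometric control, the closest work is that of Joly and Laurent \cite{JoLa20}. Their method needs regular linear solutions to decay fast enough, in particular at an integrable rate. On the torus, it covers dampings that vanish like a power on one closed geodesic. Under (\ref{HypG}), regular linear solutions decay at least like $t^{-1/2}$ in $\HH$, but no uniform rate better than $t^{-1}$ holds once a geodesic avoids the support of $\gamma$ \cite{AL}. To our knowledge, the nonlinear problem has remained open in this situation. Two things must be excluded: undamped nonlinear oscillations that are invisible from $\omega$, and a transfer of energy towards trapped waves of ever higher frequency.

Junca and Lombard \cite{JuLo} met a similar loss of exponential stability in a neutral delay equation, which describes waves trapped between two cracks. They avoid linear decay rates altogether. They square the equation, recognize exact derivatives in the cross terms, and obtain $\int_0^\infty f(y)^2\,dt<\infty$ for every finite energy solution $y$.

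Our purpose is to carry this method over to (\ref{Model}), and to solve the stabilization problem under (\ref{Hyp})--(\ref{Hyp2}) with no condition on the geometry or on the size of the data. Here the exact derivatives are taken across the trapped rays. They show that $u$ and its derivatives transverse to these rays are square integrable in time. In two dimensions, this is just enough to make cubic terms integrable. Three other ideas are borrowed. The exponential weight is Carleman's. The reduction to finitely many one-dimensional problems comes from the linear theory \cite{BZ,AL}. Proving unique continuation through analyticity in time is the strategy of \cite{JoLa13}, which builds on \cite{HR}.

Section \ref{SecLinear} establishes an estimate for linear waves with a rough time-dependent potential. Section \ref{SecUC} deduces unique continuation for the nonlinear equation. Section \ref{SecNonlinear} proves the energy inequality, the decay rate and the asymptotic stability. Section \ref{SecConclu} collects the results and the remaining questions.

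\section{Linear wave equation}\label{SecLinear}

The norm of $L^2(\T)$ is written $\|\cdot\|$, and that of $L^2(\R\times\omega)$ is written $\|\cdot\|_\omega$. We abbreviate $L^q(\R;B)$ to $L^qB$. The Fourier variables of $t$ and $x$ are $\lambda$ and $\xi$. Finally,
$$
\DD=\{w\in H^1(\R\times\T):\ \Box w\in\LL\}.
$$

\subsection{Trapped directions}\label{SecTrapped}

Let $\omega$ have centre $0$ and radius $r$. A geodesic that is not closed is dense, and a closed geodesic of length $\ell$ passes within $|\T|/(2\ell)$ of every point. Hence there is a finite non-empty family of rational directions $\pm e_1,\dots,\pm e_J$ such that every half-geodesic with another direction meets $\omega$.

Take a smooth even partition of unity $(\chi_j)$ on the unit circle, with $e_i\notin\operatorname{supp}\chi_j$ for $i\neq j$. Let $\Pi_j$ be the Fourier multiplier $\chi_j(\xi/|\xi|)$, with value $1/J$ at $\xi=0$. Then $\sum_j\Pi_j=1$.

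For each $j$, write $x=s\,e_j+y\,n_j$, where $n_j$ is a unit normal to $e_j$. Cutting $\T$ along the closed geodesic $\{y=0\}$ gives a cylinder
$$
\mathcal C_j=(\R/\ell_j\mathbb Z)_s\times(0,b_j)_y .
$$
Choose $\theta_j\in C^\infty(\R/b_j\mathbb Z)$, supported in $\{|y|<r\}$ and equal to $1$ near $0$. Choose $\zeta_j\in C_c^\infty(0,b_j)$ such that $\theta_j=1$ on the support of $1-\zeta_j$. By construction,
\begin{equation}\label{Geo}
\text{every half-geodesic issued from }\operatorname{supp}\theta_j\times\operatorname{supp}\chi_j\text{ meets }\omega .
\end{equation}
We use two norms. In each term, $(s,y)$ are the coordinates of $\mathcal C_j$:
\begin{equation}\label{Norms}
\|v\|_X^2=\|v\|^2+\sum_j\|\partial_y\Pi_jv\|^2,\qquad
\|v\|_Y^2=\sum_j\int\sup_y|\Pi_jv|^2\,ds .
\end{equation}
The embeddings $H^1\subset X\subset Y\subset L^2$ are continuous.

\begin{lemma}\label{LemProd}
For $v\in H^1(\T)$ and every integer $k\geq3$,
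\begin{align}
\|Vv\|+\|V\,\Pi_jv\|&\leq C\,\|V\|_{H^{5/8}}\,\|v\|_Y,\label{Prod}\\
\|v\|_{L^{2k}}^k&\leq C_k\,\|v\|_X^2\,\|v\|_{H^1}^{k-2}.\label{GN}
\end{align}
If $\|V\|_{H^{3/4}}\leq M$, then for every $\varepsilon>0$,
\begin{equation}\label{Comm}
\|[\Pi_j,V]\,v\|\leq\varepsilon\,\|v\|_Y+C_{\varepsilon,M}\,\|v\|_{H^{-1}} .
\end{equation}
\end{lemma}

\begin{proof}
Since $5/8>1/2$, the trace theorem gives
\begin{equation}\label{Trace}
\sup_s\int_0^{b_j}|V(s,y)|^2\,dy\leq C\,\|V\|_{H^{5/8}}^2 .
\end{equation}
This bounds $V\,\Pi_jv$, and summing over $j$ yields (\ref{Prod}).

On $\R^2$, the Gagliardo--Nirenberg inequality reads $\|\phi\|_{L^{2k}}^k\leq C\|\phi\|_{L^2}\|\nabla\phi\|_{L^2}^{k-1}$. Apply it to $\phi(as,y/a)$ and optimize over $a>0$:
$$
\|\phi\|_{L^{2k}}^k\leq C\,\|\phi\|_{L^2}\big(\|\partial_y\phi\|_{L^2}\,\|\partial_s\phi\|_{L^2}\big)^{(k-1)/2}.
$$
With a partition of unity on $\T$, we get $\|\Pi_jv\|_{L^{2k}}^k\leq C\|v\|_X^{(k+1)/2}\|v\|_{H^1}^{(k-1)/2}$. This implies (\ref{GN}), because $(k+1)/2\geq2$.

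Lastly, write $V=V^\flat+V^\sharp$, where $V^\flat$ contains the frequencies $|\xi|\leq\nu$. By (\ref{Prod}), $\|[\Pi_j,V^\sharp]v\|\leq CM\nu^{-1/8}\|v\|_Y$. The symbol of $\Pi_j$ varies by at most $C_\nu/(1+|\xi|)$ under a shift of length at most $\nu$. Hence $\|[\Pi_j,V^\flat]v\|\leq C_\nu M\|v\|_{H^{-1}}$. Taking $\nu$ large gives (\ref{Comm}).
\end{proof}

\begin{lemma}\label{LemProp}
For all $w\in\DD$,
$$
\|\theta_j\Pi_jw\|_{L^2H^1}\leq C\,\big(\|\Box w\|_\LL+\|w_t\|_\omega+\|w\|_\LL\big).
$$
\end{lemma}

\begin{proof}
By Plancherel's theorem in $t$, it suffices to prove, uniformly in $\lambda$,
\begin{equation}\label{Stationary}
\|\theta_j\Pi_jv\|_{H^1}\leq C\,\big(\|\phi\|+|\lambda|\,\|v\|_{L^2(\omega)}+\|v\|\big),\qquad \phi=(-\Delta-\lambda^2)\,v .
\end{equation}
For bounded $\lambda$, this is elliptic regularity. Otherwise, let $h=1/|\lambda|$, and take $\psi\in C_c^\infty(1/2,2)$ equal to $1$ near $1$. Fourier series give $\|(1-\psi(h|D|))v\|_{H^1}\leq C\|\phi\|$.

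For the remaining part, we use semiclassical propagation \cite[Theorem E.47]{DZ}. Let $A$ be a compactly microlocalized semiclassical pseudodifferential operator of order $0$, such that every half-geodesic issued from its wavefront set meets $\omega$. Then, for small $h$,
$$
\|Av\|\leq C\,\big(\|v\|_{L^2(\omega)}+h^{-1}\|(-h^2\Delta-1)v\|+h\,\|v\|\big).
$$
By (\ref{Geo}), this applies to $A=\theta_j\Pi_j\psi(h|D|)$ and to $h\nabla A$. Dividing by $h$ gives (\ref{Stationary}).
\end{proof}

\subsection{Energy method across the trapped rays}\label{SecSquare}

Lemma \ref{LemProp} controls $\Pi_jw$ in a strip. To cross the rest of the cylinder, we square the equation. The functions $e^{i\eta y}$, with $\eta\in\frac{2\pi}{b_j}(\mathbb Z+\frac12)$, form an orthogonal basis of $L^2(0,b_j)$. Let $\Lambda$ be the multiplier $|\eta|$ in this basis. Its inverse is bounded, and
\begin{equation}\label{Sob}
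\sup_y|z(y)|\leq C\,\|\Lambda^{3/4}z\|_{L^2(0,b_j)} .
\end{equation}

\begin{lemma}\label{LemSquare}
Let $v\in\DD$ vanish near $\{y=0\}$. For $\tau>0$ and $\sigma\in\{0,1/4\}$, one has on $\R\times\mathcal C_j$
$$
2\tau\,\|\Lambda^{1-\sigma}(e^{\tau y}v)\|_\LL\leq\|\Lambda^{-\sigma}(e^{\tau y}\,\Box v)\|_\LL .
$$
\end{lemma}

\begin{proof}
We may take $v$ real. Extend $e^{\tau y}v$ antiperiodically in $y$. This creates no singularity, since $v$ vanishes near both ends of the cylinder. The function $z=\Lambda^{-\sigma}(e^{\tau y}v)$ satisfies
$$
(\Box-\tau^2)\,z+2\tau\,z_y=\Lambda^{-\sigma}(e^{\tau y}\,\Box v)=:\phi .
$$
After mollification, we may assume that $z$ is smooth. Squaring gives
$$
\begin{aligned}
\phi^2={}&(\Box z-\tau^2z)^2+4\tau^2z_y^2\\
&+2\tau\,\Big(\partial_t(2z_tz_y)-\partial_s(2z_sz_y)+\partial_y(z_s^2-z_t^2-z_y^2-\tau^2z^2)\Big).
\end{aligned}
$$
Quadratic expressions in $z$ are $b_j$-periodic in $y$. The second line therefore integrates to zero, and $2\tau\|z_y\|_\LL\leq\|\phi\|_\LL$.
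\end{proof}

\begin{theorem}[Estimate with a rough potential]\label{ThLinear}
Let $\|V\|_{L^\infty H^{3/4}}\leq M$. For all $w\in\DD$,
\begin{equation}\label{Main}
\|w\|_{L^2X}+\|\Box w\|_\LL\leq C_M\,\big(\|(\Box+V)w\|_\LL+\|w_t\|_\omega+\|w\|_{L^2H^{-1}}\big).
\end{equation}
There exists $N_0=N_0(M)\geq1$ such that the last term can be omitted whenever the time spectrum of $w$ lies in $\{|\lambda|\geq N_0\}$.
\end{theorem}

The potential may be large and unbounded, and no regularity in time is required.

\begin{proof}
Let $Q$ be the sum of the three norms on the right of (\ref{Main}), and let $w_j=\Pi_jw$. By (\ref{Prod}) and lemma \ref{LemProp},
\begin{equation}\label{Pre}
\|\Box w\|_\LL+\sum_j\|\theta_jw_j\|_{L^2H^1}\leq C_M\,\big(Q+\|w\|_{L^2Y}\big).
\end{equation}

\noindent\underline{Step 1: estimate in $Y$}. The function $v=\zeta_jw_j$ satisfies
\begin{equation}\label{Cut}
\Box v=\zeta_j\,\Box w_j-2\,\partial_y(\zeta_j'w_j)+\zeta_j''w_j,
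\end{equation}
where
$$
\zeta_j\,\Box w_j=-Vv+\zeta_j\Pi_j(\Box+V)w-\zeta_j[\Pi_j,V]w .
$$
Apply lemma \ref{LemSquare} with $\sigma=1/4$. By (\ref{Trace}) and (\ref{Sob}),
$$
\|\Lambda^{-1/4}(e^{\tau y}Vv)\|_\LL\leq CM\,\|\Lambda^{3/4}(e^{\tau y}v)\|_\LL,
$$
with $C$ independent of $\tau$. We fix $\tau=1+CM$ and absorb this term.

Multiplication by a function in $C_c^\infty(0,b_j)$ maps $H^{3/4}(\T)$ into the domain of $\Lambda^{3/4}$, by interpolation between $L^2$ and $H^1$. Since $\theta_j=1$ on the support of $\zeta_j'$, the last two terms of (\ref{Cut}) contribute at most $C_M\|\theta_jw_j\|_{L^2H^{3/4}}$. The same quantity bounds $(1-\zeta_j)w_j$ in $L^2_{t,s}L^\infty_y$. Using (\ref{Sob}) and summing over $j$, we obtain
\begin{equation}\label{Yest}
\|w\|_{L^2Y}\leq C_M\Big(Q+\sum_j\|[\Pi_j,V]w\|_\LL+\sum_j\|\theta_jw_j\|_{L^2H^{3/4}}\Big).
\end{equation}
Interpolation gives $\|\theta_jw_j\|_{H^{3/4}}\leq\varepsilon\|\theta_jw_j\|_{H^1}+C_\varepsilon\|w\|_{H^{-1}}$. By (\ref{Comm}) and (\ref{Pre}), the right-hand side of (\ref{Yest}) is then at most $C_{\varepsilon,M}Q+C_M\,\varepsilon\|w\|_{L^2Y}$. For small $\varepsilon$, it follows that $\|w\|_{L^2Y}\leq C_MQ$.

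\noindent\underline{Step 2: estimate in $X$}. The left-hand side of (\ref{Pre}) is now bounded by $C_MQ$. So is $\|\Box v\|_\LL$, by (\ref{Cut}). Lemma \ref{LemSquare}, with $\sigma=0$ and $\tau=1$, bounds $\partial_y(\zeta_jw_j)$. The bound on $\theta_jw_j$ takes care of $\partial_y((1-\zeta_j)w_j)$. This proves (\ref{Main}).

\noindent\underline{Step 3: high frequencies}. Let $|\lambda|\geq N_0$. Distinguishing $|\xi|\geq N_0/2$ from $|\xi|<N_0/2$, one finds
$$
(1+|\xi|)^{-1}\leq C\,N_0^{-1}\,\big(1+\big||\xi|^2-\lambda^2\big|\big).
$$
Hence $\|w\|_{L^2H^{-1}}\leq CN_0^{-1}(\|w\|_\LL+\|\Box w\|_\LL)$, which is absorbed for large $N_0$.
\end{proof}

\subsection{Constant potentials and bounded solutions}\label{SecCoro}

\begin{corollary}[constant potential]\label{CoroConst}
Let $m>0$. For all $w\in\DD$,
$$
\|w\|_{L^2X}\leq C\,\big(\|(\Box+m)w\|_\LL+\|w_t\|_\omega\big).
$$
\end{corollary}

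\begin{proof}
Theorem \ref{ThLinear} applies to the part of $w$ with $|\lambda|\geq N_0$. For $|\lambda|\leq N_0$, we claim that
$$
\|v\|_{H^1}\leq C\,\big(\|(-\Delta+m-\lambda^2)v\|+|\lambda|\,\|v\|_{L^2(\omega)}\big).
$$
Otherwise, the compact embedding $H^2\subset H^1$ gives $\lambda$ and $v\neq0$ with $(-\Delta+m)v=\lambda^2v$ and $\lambda v=0$ on $\omega$. Then $\lambda\neq0$, and $v$ is a trigonometric polynomial vanishing on $\omega$. This is impossible.
\end{proof}

We also need an estimate for functions that do not decay in time. Set
$$
|w|_q=\|w\|_{L^\infty L^q},\qquad |w|_{\rm ul}=\sup_{t_0}\|w\|_{L^2((t_0,t_0+1)\times\T)}\leq|w|_2 .
$$
Let $1=\sum_NP_N$, with $N=1,2,4,\dots$, be a Littlewood--Paley decomposition in time. For $N\geq2$, the operator $P_N$ is the convolution with $K_N(t)=NK(Nt)$. Here $K$ is a real Schwartz function with spectrum in $\{1/2\leq|\lambda|\leq2\}$.

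\begin{corollary}[bounded solutions]\label{CoroBounded}
Let $\|V\|_{L^\infty H^{3/4}}\leq M$. Assume that $w$ and $\Box w$ belong to $L^\infty L^2$, and that $w_t=0$ on $\R\times\omega$. Then, for $N\geq4N_0$,
$$
|P_Nw|_2\leq C_M\,|(\Box+V)P_Nw|_{\rm ul} .
$$
\end{corollary}

\begin{proof}
Let $v=P_Nw$ and $A=|(\Box+V)v|_{\rm ul}$. Then $v\in L^\infty H^2$, and $v=0$ on $\R\times\omega$ because $\int K_N=0$. By Bernstein's inequalities, $|v_t|_2$ is comparable to $N|v|_2$.

Take a real even Schwartz function $\rho$, with $\rho(0)=1$ and spectrum in $[-1/4,1/4]$. For $t_0\in\R$ and $0<\varepsilon<1$, define
$$
W(t)=\rho\big((t-t_0)/T\big)\,v(t),\qquad T=N/\varepsilon .
$$
This function belongs to $\DD$, vanishes on $\R\times\omega$, and has its time spectrum in $\{N/4\leq|\lambda|\leq3N\}$. Theorem \ref{ThLinear} gives
$$
\|W\|_\LL+\|\Box W\|_\LL\leq C_M\|(\Box+V)W\|_\LL\leq C_M\sqrt T\,\big(A+\varepsilon|v|_2\big).
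$$
Since $W_t(t_0)=v_t(t_0)$, the energy identity for $\Box$ on $(-\infty,t_0)$ yields
$$
\|v_t(t_0)\|^2\leq2\,\|W_t\|_\LL\,\|\Box W\|_\LL\leq C_M\,N\,T\,\big(A+\varepsilon|v|_2\big)^2 .
$$
Taking the supremum over $t_0$ gives $|v|_2^2\leq C_M(\varepsilon^{-1}A^2+\varepsilon|v|_2^2)$. It remains to choose $\varepsilon$ small.
\end{proof}

\section{Unique continuation}\label{SecUC}

\subsection{Estimate in an algebra}\label{SecAlgebra}

Fix $\alpha=1/10$, and write $\delta_hw(t)=w(t+h)-w(t)$. Let $C^\alpha(B)$ be the space of bounded, uniformly $\alpha$-H\"older maps from $\R$ to $B$. Define $Z$ by the norm
$$
\|w\|_Z=\|w\|_{C^\alpha(L^\infty)}+\|w_t\|_{C^\alpha(L^2)} .
$$
By the Leibniz rule, $Z$ is an algebra. If $u\in Z$ takes its values in a compact interval $I$, the chain rule gives
\begin{equation}\label{Compo}
\|\Phi(u)\|_Z\leq C\,(1+\|u\|_Z)^2\,\|\Phi\|_{C^2(I)} .
\end{equation}
Set $B(w)=\sup_NN^{1+\alpha}|P_Nw|_2$, so that $B(w)\leq C\|w\|_Z$. Agmon's inequality $\|v\|_{L^\infty}^2\leq C\|v\|\,\|v\|_{H^2}$ and the identity $\Delta=\partial_t^2-\Box$ imply
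$$
|P_Nw|_\infty+|\partial_tP_Nw|_2\leq C\,\big(N\,|P_Nw|_2+N^{-1}|\Box w|_2\big).
$$
The dyadic characterization of H\"older spaces, and a summation over $N$, give respectively
\begin{align}
\|w\|_Z&\leq C\,\big(B(w)+|\Box w|_2\big),\label{ZB}\\
|w|_\infty+|w_t|_2&\leq\varepsilon\,B(w)+C_\varepsilon\,\big(|w|_2+|\Box w|_2\big).\label{Interp}
\end{align}

\begin{lemma}\label{LemZ}
Let $L=\Box+V$, with $\|V\|_Z+\|V\|_{L^\infty H^{3/4}}\leq M$. If $w\in Z$, $Lw\in Z$ and $w_t=0$ on $\R\times\omega$, then
$$
\|w\|_Z\leq C_M\,\big(\|Lw\|_Z+|w|_2\big).
$$
\end{lemma}

\begin{proof}
For $N\geq2$, the relation $\int K_N=0$ gives
$$
LP_Nw=P_NLw-(P_NV)\,w-\int K_N(h)\,\delta_{-h}V\,\delta_{-h}w\,dh .
$$
We have $|P_NV|_2\leq CMN^{-1-\alpha}$, $|\delta_hV|_\infty\leq M|h|^\alpha$ and $|\delta_hw|_2\leq|h|\,|w_t|_2$. Corollary \ref{CoroBounded}, together with the trivial bound for $N<4N_0$, yields
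$$
B(w)\leq C_M\,\big(\|Lw\|_Z+|w|_\infty+|w_t|_2\big).
$$
Moreover, $|\Box w|_2\leq C\|Lw\|_Z+M|w|_2$. Since $B(w)$ is finite, we conclude by (\ref{Interp}) and (\ref{ZB}).
\end{proof}

\subsection{Solutions without dissipation}\label{SecRigid}

We use the theorem of Tataru, Robbiano--Zuily and H\"ormander \cite{Tataru,RZ,Hormander} in the following global form; see \cite{JoLa13,LaLe}. Let $V$ be smooth on $\{|\operatorname{Im}t|<d\}\times\T$, for some $d>0$, and holomorphic in $t$. If a smooth solution of $(\Box+V)w=0$ on $\R\times\T$ vanishes on $\R\times\omega$, then $w=0$.

\begin{theorem}[Unique continuation from any open set]\label{ThUC}
Assume (\ref{HypF}). Let $u\in L^\infty H^1$, with $u_t\in L^\infty L^2$, satisfy
$$
\Box u+f(u)=0\ \text{ on }\R\times\T,\qquad u_t=0\ \text{ on }\R\times\omega .
$$
Then $u$ does not depend on $t$.
\end{theorem}

\begin{proof}
The function $u(t)$ is bounded in every $L^q$ with $q<\infty$. Hence $V=f'(u)$ is bounded in $W^{1,8/5}(\T)\subset H^{3/4}(\T)$. Let $L=\Box+V$. We show that $V$ is analytic in time.

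\noindent\underline{Step 1: $u\in Z$}. On an interval $I=(t_0,t_0+1)$, Strichartz's inequality \cite{Strichartz} reads
$$
\|v\|_{L^6(I\times\T)}\leq C\,\big(\|v(t_0)\|_{H^{1/2}}+\|v_t(t_0)\|_{H^{-1/2}}+\|\Box v\|_{L^1(I;H^{-1/2})}\big).
$$
It passes from $\R^2$ to $\T$ by finite speed of propagation. We apply it to $v=\delta_hu$. The pair $(u,u_t)$ is bounded in $H^1\times L^2$ and Lipschitz in $L^2\times H^{-1}$, so the first two terms are at most $C|h|^{1/2}$. The same holds for the third term, since
$$
\|\delta_hf(u)\|\leq C\|\delta_hu\|_{L^4}\leq C\|\delta_hu\|_{H^{1/2}} .
$$
Interpolation with $|\delta_hu|_2\leq C|h|$ gives, uniformly in $t_0$,
\begin{equation}\label{L5}
\|\delta_hu\|_{L^5(I\times\T)}\leq C\,|h|^{1/10}\,|h|^{9/20}=C\,|h|^{11/20}.
\end{equation}
Next, for $N\geq2$,
$$
LP_Nu=-\int K_N(h)\,\big(\delta_{-h}f(u)-f'(u)\,\delta_{-h}u\big)\,dh .
$$
The bracket is bounded by $C(1+|u(t)|+|u(t-h)|)^{p-2}\,|\delta_{-h}u|^2$, and the first factor is bounded in $L^{10}$. By H\"older's inequality and (\ref{L5}),
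$$
|LP_Nu|_{\rm ul}\leq C\int|K_N(h)|\,|h|^{11/10}\,dh\leq C\,N^{-1-\alpha}.
$$
Corollary \ref{CoroBounded} gives $B(u)<\infty$, and (\ref{ZB}) gives $u\in Z$.

\noindent\underline{Step 2: all time derivatives belong to $Z$}. The quotient $\delta_hu/h$ solves $(\Box+V_h)w=0$, where
\begin{equation}\label{Vh}
V_h=\int_0^1f'(u+\vartheta\,\delta_hu)\,d\vartheta
\end{equation}
is bounded in $Z\cap L^\infty H^{3/4}$ uniformly in $h$. Lemma \ref{LemZ} gives $\|\delta_hu/h\|_Z\leq C|u_t|_2$. Letting $h\to0$, we get $u_t\in Z$.

Assume now that $\partial_t^iu\in Z$ for $i\leq k$, where $k\geq1$. Then $L\,\partial_t^ku=-R_k$, with $R_1=0$ and
\begin{equation}\label{Faa}
\frac{R_k}{k!}=\sum_{n=2}^k\frac{f^{(n)}(u)}{n!}\sum_{\substack{k_1+\dots+k_n=k\\ k_i\geq1}}\ \prod_{i=1}^n\frac{\partial_t^{k_i}u}{k_i!}.
\end{equation}
Only derivatives of order less than $k$ occur here, so $\partial_tR_k$ and $V_t$ belong to $Z$. The quotient $w=\delta_h\partial_t^ku/h$ satisfies
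$$
Lw=-\frac{\delta_hR_k}{h}-\frac{\delta_hV}{h}\,\partial_t^ku(\cdot+h),\qquad |w|_2\leq\|\partial_t^ku\|_Z .
$$
Thus $Lw$ is bounded in $Z$ uniformly in $h$. Lemma \ref{LemZ} and the limit $h\to0$ give $\partial_t^{k+1}u\in Z$.

\noindent\underline{Step 3: analyticity}. Let $a_k=\|\partial_t^ku\|_Z/k!$. Since $u$ is bounded, Cauchy's estimates and (\ref{Compo}) give $\|f^{(n)}(u)\|_Z\leq C^{n+1}n!$. Apply lemma \ref{LemZ} to $\partial_t^ku$ and use (\ref{Faa}). There is a constant $A$ such that, for all $k\geq2$,
$$
a_k\leq A\,a_{k-1}+\sum_{n=2}^kA^n\sum_{\substack{k_1+\dots+k_n=k\\ k_i\geq1}}a_{k_1}\cdots a_{k_n}.
$$
By induction, the $a_k$ with $k\geq1$ are bounded by the Taylor coefficients of the solution of
$$
\phi(z)=a_1z+A\,z\,\phi(z)+\sum_{n\geq2}\big(A\,\phi(z)\big)^n,\qquad\phi(0)=0 .
$$
This solution is holomorphic near $0$, by the implicit function theorem. Hence $u$ extends holomorphically to a strip around the real $t$-axis, with values in $L^\infty(\T)$.

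In a thinner strip, $f(u)$ is holomorphic and $\Delta u=u_{tt}+f(u)$. By elliptic regularity, $u$ and $V$ are holomorphic there with values in every $H^n(\T)$. The linear theorem quoted above applies to $Lu_t=0$, and gives $u_t=0$.
\end{proof}

\section{Nonlinear wave equation}\label{SecNonlinear}

In this section, (\ref{Hyp}) and (\ref{HypSign}) hold, and $u$ solves (\ref{Model}) with $E(0)\leq R$. The constants $C_R$ depend on the solution only through $R$. We have $c\,\|(u,u_t)\|_\HH^2\leq E\leq C_R\|(u,u_t)\|_\HH^2$ for some $c>0$. Set
$$
m=f'(0)>0,\qquad g(z)=f(z)-m\,z .
$$

\subsection{Energy inequality}\label{SecIneq}

\begin{lemma}\label{LemMeasure}
For every $\kappa>0$, the set $\{t\geq0:\ \|u(t)\|>\kappa\}$ has measure at most $C_{R,\kappa}$.
\end{lemma}

\begin{proof}
We claim that there exists $T=T(R,\kappa)$ such that
\begin{equation}\label{Claim}
t\geq T\quad\text{and}\quad\int_{t-T}^{t+T}\!\!\int_\T\gamma\,u_t^2\leq\frac1T\qquad\Longrightarrow\qquad\|u(t)\|\leq\kappa .
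\end{equation}
Otherwise, (\ref{Claim}) fails for $T=n$, some solution $u_n$ and some time $t_n\geq n$. The functions $u_n(t_n+\cdot)$ are uniformly bounded in $H^1$ and uniformly Lipschitz in $L^2$. A subsequence converges in $C_{\rm loc}(\R;L^q)$ for every $q<\infty$. Its limit $u_*$ satisfies the assumptions of theorem \ref{ThUC}, and $\|u_*(0)\|\geq\kappa$. Therefore $-\Delta u_*+f(u_*)=0$. Multiplying by $u_*$ and using (\ref{HypSign}) gives $u_*=0$, a contradiction.

By (\ref{Energy}) and Fubini's theorem, the double integral in (\ref{Claim}), as a function of $t\geq T$, has integral at most $2TR$. The measure in question is thus at most $T+2T^2R$.
\end{proof}

For a compact interval $I\subset[0,\infty)$, define
$$
S_I(w)^2=\sup_{t\in I}\|(w,w_t)(t)\|_\HH^2+\int_I\!\int_\T\gamma\,w_t^2 .
$$

\begin{lemma}\label{LemInt}
Let $G(z)$ be either $g(z)/z$ or $g'(z)$. Let $w$ be a finite energy solution of
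$$
\Box w+\gamma\,w_t+m\,w+G(u)\,w=0\quad\text{on }I\times\T .
$$
Then $\int_I\|w\|_X^2\,dt\leq C_R\,S_I(w)^2$, with $C_R$ independent of $I$.
\end{lemma}

\begin{proof}
In both cases, $G(0)=0$ and $|G'(z)|\leq C(1+|z|)^{p-2}$. Hence $\|G(u)\|_{H^{3/4}}\leq C_R$ and $\|G(u)\|\leq C_R\|u\|_{L^4}\leq C_R\|u\|^{1/2}$. By interpolation,
\begin{equation}\label{Small}
\|G(u)\|_{H^{5/8}}\leq C_R\,\|u\|^{1/12}.
\end{equation}
The result is immediate if $|I|\leq2$. Otherwise, take a smooth cutoff $0\leq\beta(t)\leq1$ supported in $I$, equal to $1$ at distance at least $1$ from its ends, with uniformly bounded derivatives. Corollary \ref{CoroConst} gives
$$
\|\beta w\|_{L^2X}\leq C\,S_I(w)+C\,\|G(u)\,\beta w\|_\LL .
$$
We separate the times where $\|u(t)\|\leq\kappa$ from the others. By (\ref{Prod}), (\ref{Small}) and lemma \ref{LemMeasure},
$$
\|G(u)\,\beta w\|_\LL\leq C_R\,\kappa^{1/12}\,\|\beta w\|_{L^2X}+C_{R,\kappa}\,S_I(w).
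$$
For small $\kappa=\kappa(R)$, the first term is absorbed. The two ends of $I$ contribute at most $CS_I(w)^2$ to the integral.
\end{proof}

\begin{theorem}[Energy inequality]\label{ThIneq}
Under (\ref{Hyp}) and (\ref{HypSign}), every solution of (\ref{Model}) with $E(0)\leq R$ satisfies
\begin{equation}\label{Ineq}
\sup_{t\geq0}E(t)+\int_0^{+\infty}\big(\|u(t)\|_X^2+\|f(u(t))\|^2\big)\,dt\leq C_R\,E(0).
\end{equation}
\end{theorem}

This is the counterpart of the inequality in \cite[Theorem 1]{JuLo}. The transverse derivatives contained in the norm of $X$ are what will give convergence in $\HH$.

\begin{proof}
Apply lemma \ref{LemInt} with $w=u$ and $G(z)=g(z)/z$. By (\ref{Energy}), $S_I(u)^2\leq CE(0)$ for every $I$. Lastly, (\ref{Prod}) and (\ref{Small}) give $\|f(u)\|\leq C_R\|u\|_X$.
\end{proof}

\subsection{Decay of regular solutions}\label{SecRate}

From now on we also assume (\ref{HypCubic}), so that
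\begin{equation}\label{Growth}
|g(z)|\leq C\,(|z|^3+|z|^p),\qquad|g'(z)|\leq C\,(|z|^2+|z|^{p-1}).
\end{equation}

\begin{theorem}[Algebraic rate]\label{ThRate}
Assume (\ref{Hyp})--(\ref{Hyp2}). If $U_0\in H^2\times H^1$ and $E(0)\leq R$, then
$$
\sup_{t\geq0}\,(1+t)\,E(t)+\int_0^{+\infty}E(t)\,dt\leq C_R\,\|U_0\|_{H^2\times H^1}^2 .
$$
\end{theorem}

\begin{proof}
\underline{Step 1: estimate of $u_t$}. The map $u\mapsto f(u)$ is $C^1$ from $H^1$ to $L^2$. Hence $w=u_t$ is a finite energy solution of the equation in lemma \ref{LemInt}, with $G=g'$. On $I=[t_0,t_1]$, its energy identity gives
\begin{equation}\label{Ew}
S_I(w)^2\leq C\,\|(w,w_t)(t_0)\|_\HH^2+C\,S_I(w)\int_I\|g'(u)\,w\|\,dt .
\end{equation}
For $k\in\{3,p\}$, H\"older's inequality and (\ref{GN}) yield
$$
\big\||u|^{k-1}w\big\|\leq\|u\|_{L^{2k}}^{k-1}\,\|w\|_{L^{2k}}\leq C_R\,\|u\|_X^{2-2/k}\,\|w\|_X^{2/k}\,\|w\|_{H^1}^{1-2/k}.
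$$
Let $\mu=\int_I\|u\|_X^2\,dt$. By (\ref{Growth}), H\"older's inequality in time and lemma \ref{LemInt},
$$
\int_I\|g'(u)\,w\|\,dt\leq C_R\,\big(\mu^{2/3}+\mu^{1-1/p}\big)\,S_I(w).
$$
If $\mu$ is below a threshold $\mu_R>0$, then (\ref{Ew}) gives $S_I(w)\leq C\|(w,w_t)(t_0)\|_\HH$.

By (\ref{Ineq}), every interval $[0,T]$ splits into at most $C_R$ intervals with $\mu\leq\mu_R$. Moreover, $\|(w,w_t)(0)\|_\HH\leq C_R\|U_0\|_{H^2\times H^1}$ by (\ref{Model}). Iterating, and using lemma \ref{LemInt} once more, we obtain
\begin{equation}\label{Kin}
\int_0^{+\infty}\|u_t\|^2\,dt\leq C_R\,\|U_0\|_{H^2\times H^1}^2 .
\end{equation}

\noindent\underline{Step 2: estimate of $E$}. Multiplying (\ref{Model}) by $u$ gives
$$
\int_0^T\!\!\int_\T\big(|\nabla u|^2+u\,f(u)\big)=\int_0^T\|u_t\|^2\,dt-\Big[\int_\T\big(u\,u_t+\tfrac12\gamma\,u^2\big)\Big]_0^T .
$$
With (\ref{HypSign}) and (\ref{Kin}), this bounds $\int_0^\infty\|(u,u_t)\|_\HH^2\,dt$, and hence $\int_0^\infty E\,dt$. Since $E$ is non-increasing, $t\,E(t)\leq\int_0^tE$.
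\end{proof}

\subsection{Stability in the energy space}\label{SecStab}

\begin{theorem}[Global asymptotic stability]\label{ThStab}
Assume (\ref{Hyp})--(\ref{Hyp2}). For every $U_0\in\HH$, the solution of (\ref{Model}) satisfies
$$
\lim_{t\to+\infty}E(t)=0 .
$$
\end{theorem}

\begin{proof}
By (\ref{Growth}), (\ref{GN}) and (\ref{Ineq}),
\begin{equation}\label{L1}
\int_0^{+\infty}\|g(u(t))\|\,dt\leq C_R\int_0^{+\infty}\|u(t)\|_X^2\,dt<+\infty .
\end{equation}
Let $\mathcal S(t)$ be the semigroup of the linear equation $\Box v+\gamma v_t+mv=0$. It is bounded on $\HH$. Theorem \ref{ThRate} with $f(z)=mz$, and a density argument, show that $\mathcal S(t)U\to0$ for every $U\in\HH$. Duhamel's formula reads
$$
(u,u_t)(t)=\mathcal S(t)\,U_0-\int_0^t\mathcal S(t-t')\,\big(0,g(u(t'))\big)\,dt' .
$$
The first term tends to zero in $\HH$. So does the second, by (\ref{L1}) and dominated convergence.
\end{proof}

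We add three remarks on the assumptions.
\begin{itemize}
\item By reflection, theorems \ref{ThRate} and \ref{ThStab} hold on a rectangle with Neumann conditions, and with Dirichlet conditions if $f$ is odd. Regular data must then satisfy the boundary condition. In the Dirichlet case, $zf(z)\geq0$ is enough, so $f(u)=u^3$ is allowed. Indeed, Poincar\'e's inequality for the reflected functions replaces the positivity of $m_0$ and $m$ wherever it was used.
\item If $\gamma\geq\gamma_0$ near a closed geodesic, analyticity can be replaced by $f\in C^3$. It was needed only to show that $u_*$ is stationary in lemma \ref{LemMeasure}. Cut $\T$ along this geodesic, and let $v=\beta(t/T)\,\delta_hu_*$, with $\beta\in C_c^\infty(\R)$ and $\beta(0)=1$. Define $V_h$ from $u_*$ by (\ref{Vh}). Lemma \ref{LemSquare} with large $\tau$, together with (\ref{Trace}), gives $\|v\|_\LL\leq C\|(\Box+V_h)v\|_\LL=O(T^{-1/2})$. Letting $T\to\infty$ yields $\delta_hu_*=0$.
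\item Under (\ref{Hyp}) alone, theorem \ref{ThUC} and the compactness argument of lemma \ref{LemMeasure} still apply to any solution that is bounded in $\HH$. Such a solution approaches the set of equilibria in $H^\sigma$, for every $\sigma<1$.
\end{itemize}

\section{Conclusion}\label{SecConclu}

On a flat two-dimensional torus, with a damping active on an arbitrary open set, we have proved the following.
\begin{itemize}
\item Theorem \ref{ThLinear}: a linear wave and its derivatives across the trapped rays are controlled in mean square, even with a large rough potential.
\item Theorem \ref{ThUC}: a nonlinear wave that is bounded in the energy space, and at rest on an open set for all times, is an equilibrium.
\item Theorems \ref{ThIneq} and \ref{ThStab}: in the defocusing case, every finite energy solution is square integrable in time. If $f''(0)=0$, its energy tends to zero.
\item Theorem \ref{ThRate}: under the same assumptions, regular solutions of any size decay at least like $t^{-1/2}$ in the energy norm.
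\end{itemize}
Two cases are not settled here. If $f''(0)\neq0$, inequality (\ref{Ineq}) holds but no longer gives (\ref{L1}), and convergence in the energy norm remains open. In higher dimensions, the problem transverse to a trapped ray is no longer one-dimensional, so lemma \ref{LemSquare} does not suffice.

\end{document}
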